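\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Half period functions and the classification of metric lines in jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Each sub-Riemannian geodesic of the jet space $J^k(\R,\R)$ is determined by a polynomial $F$ of degree at most $k$. Bravo-Doddoli conjectured that the globally minimal geodesics, or {\it metric lines}, are exactly the straight lines, the homoclinic geodesics and the heteroclinic geodesics of direct type. Bravo-Doddoli and Montgomery conjectured that the cut time of a geodesic does not depend on the starting point. We show that both conjectures fail for every $k\geq3$, and we find the correct form of the first one: a homoclinic or direct type geodesic is a metric line for all large $k$ if and only if $1-F^2$ has no zero of order exactly three at a limit point of the geodesic. We also give a necessary and sufficient condition for each fixed $k$. Both characterizations are extended to jets of curves in $\R^n$.
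\end{abstract}

\section{Introduction}
It is hard to decide how long a geodesic stays minimal, even when the geodesic equation is integrable. A geodesic defined on $\R$ all of whose subarcs are minimal is called a {\it metric line}. In a sub-Riemannian Carnot group of step two, every metric line is the lift of a straight line (see \cite{HL}). Ardentov and Sachkov \cite{AS} found other metric lines in the Engel group, which has step three. The jet spaces are Carnot groups of arbitrary step which include the Heisenberg and Engel groups, so they are the natural place to continue this classification.

The space $J^k:=J^k(\R,\R^n)$ of $k$-jets of maps $\R\to\R^n$ has coordinates $x\in\R$ and $y=\theta_0,\theta_1,\dots,\theta_k\in\R^n$ in which horizontal curves are defined by $d\theta_j=(x^j/j!)\,dy$. Their length is measured by $dx^2+|dy|^2$. We identify a horizontal curve with its projection $\gamma=(x,y)$ to $\R\times\R^n$. Let $\cP_k$ be the space of polynomial maps $\R\to\R^n$ of degree at most $k$. Two arcs with a common initial point have the same endpoint in $J^k$ if and only if they have the same final value of $x$ and the same integrals
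\begin{equation}\label{eq:1.1}
\int\la G(x),dy\ra\qquad\mbox{for all } G\in\cP_k .
\end{equation}
In particular, a metric line in $J^k$ is a metric line in $J^{k+1}$.

The unit speed geodesics of $J^k$ are the solutions of
\begin{equation}\label{eq:1.2}
\dot y=F(x),\quad \dot x^2=V(x),\quad \ddot x=V'(x)/2,\qquad V:=1-|F|^2,
\end{equation}
with $F\in\cP_k$ (see \cite{AM,BM,BLP}). Indeed, these are the normal extremals of the maximum principle. Along an abnormal extremal $x$ is a zero of a fixed nonzero polynomial, so an abnormal minimizer is a straight segment with $x$ constant, and it also solves \eqref{eq:1.2}.

Suppose that $\gamma$ is not a straight line. Then $F$ is nonconstant, and the closure $I$ of $x(\R)$ is a compact interval, called the {\it Hill interval}. The function $V$ is positive inside $I$ and vanishes at its endpoints.

\begin{definition}
The geodesic $\gamma$ is {\it $x$-periodic}, {\it homoclinic} or {\it heteroclinic} according as none, one or both of the endpoints of $I$ are multiple zeros of $V$. In the last two cases these multiple zeros are the {\it limit points} $x_\pm:=\lim_{t\to\pm\infty}x(t)$. A heteroclinic geodesic is of {\it direct type} if $F(x_-)=F(x_+)$.
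\end{definition}

The {\it cut time} of $\gamma$ at $s$ is the supremum of all $T$ for which $\gamma|_{[s,s+T]}$ is minimal. Two conjectures have been made for $n=1$.
\begin{description}
\item[Conjecture 1] (Bravo-Doddoli \cite{B}). The metric lines in $J^k$ are exactly the straight lines, the homoclinic geodesics and the geodesics of direct type.
\item[Conjecture 2] (Bravo-Doddoli and Montgomery \cite{BM}). The cut time of a geodesic in $J^k$ is independent of the starting point.
\end{description}
Both hold for $k\leq 2$ (see \cite{AS} for $k=2$). It was proved in \cite{BM} that geodesics of the remaining types are not metric lines, and that certain even polynomials give metric lines of direct type. The homoclinic geodesics with $F=\pm(1-bx^{2j})$ were shown to be metric lines in \cite{B}. Necessary conditions in more general groups are given in \cite{BLP,HL}.

In two places we draw on the work of Tanaka, Akamatsu, Sinclair and Yamaguchi \cite{TASY} on surfaces of revolution. They control minimality beyond a turning point by the derivative of a {\it half period function} with respect to the Clairaut constant. They also dispense with reflective symmetry, by comparing points of equal level on the two sides of an equator. In a jet space the polynomial $F$ takes the place of the Clairaut constant. We use the first device in Lemma \ref{lem:period} and both in Proposition \ref{prop:half}. Our main tools are convex duality and the Hamilton--Jacobi calibrations used in \cite{BM}.

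Let $\gamma$ be homoclinic or heteroclinic. Put $N(x):=1$ if $\gamma$ is heteroclinic and $x\in I$, and $N(x):=2$ in all other cases. A compact interval $K$ is called {\it admissible} if its interior contains $x_-$ and $x_+$. For such $K$ and a polynomial $G$ with $|G|\leq1$ on $K$, put
\begin{equation}\label{eq:1.3}
\Delta(G,K):=\int_KN\sqrt{1-|G|^2}\,dx-\int_IN\,\frac{1-\la F,G\ra}{\sqrt V}\,dx .
\end{equation}
The second integrand is nonnegative near $x_\pm$, so $\Delta(G,K)\in[-\infty,\infty)$. We call $G$ a {\it certificate} for $K$ if $|G|\leq 1$ on $K$ and $\Delta(G,K)\geq0$.

Our main results are the following.

\begin{MTA}
Let $\gamma$ be a geodesic of $J^k(\R,\R^n)$ which is not a straight line. Then $\gamma$ is a metric line in $J^k$ if and only if it is homoclinic or heteroclinic and every admissible interval has a certificate in $\cP_k$.
\end{MTA}

This condition is finite-dimensional, but we do not solve it in closed form for a fixed $k$. When $k$ is allowed to grow, it can be solved completely.

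\begin{MTB}
Let $\gamma$ be a solution of \eqref{eq:1.2} which is not a straight line. Then $\gamma$ is a metric line in $J^k(\R,\R^n)$ for some $k$, and hence for all large $k$, if and only if it has the following two properties.
\begin{description}
\item[\rm(B.1)] There is a vector $e\in\R^n$ with $\int_{-\infty}^\infty|\dot y-e|^2dt<\infty$.
\item[\rm(B.2)] Neither endpoint of $I$ is a zero of $V$ of order exactly three.
\end{description}
For $n=1$, the property {\rm(B.1)} holds if and only if $\gamma$ is homoclinic or of direct type.
\end{MTB}

\begin{remark}
The function $V$ changes sign at every zero of odd order. Nevertheless, zeros of order $5,7,9,\dots$ are no obstruction.
\end{remark}

\begin{MTC}
Let $n=1$. Conjectures 1 and 2 are false for every $k\geq3$. More precisely:
\begin{description}
\item[\rm(C.1)] For each $k\geq3$ there is $a_k\in(0,2)$ such that, for $0\leq a<a_k$, the homoclinic geodesic with $F=1-ax^2-(2-a)x^3$ and $I=[0,1]$ is not a metric line in $J^k$.
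\item[\rm(C.2)] For each $k\geq4$ there is $b_k\in(0,32)$ such that, for $b_k<b<32$, the geodesic of direct type with $F=1-bx^2(1-x)^2$ and $I=[0,1]$ is not a metric line in $J^k$.
\item[\rm(C.3)] For each $k\geq3$ there is an $x$-periodic geodesic in $J^k$ whose cut time depends on the starting point.
\end{description}
\end{MTC}

\begin{remark}
The geodesics in (C.1) with $a>0$ satisfy (B.1) and (B.2). Hence the least $k$ in Theorem B cannot be bounded in terms of $\deg F$, even for cubic polynomials.
\end{remark}

\begin{remark}
As we understand it, \cite{B} also asserts that every geodesic of direct type is a metric line. By (C.2), that assertion needs further hypotheses. Moreover, by Theorem B, the geodesic of direct type with $F=1-x^3(1-x)^2$ is not a metric line in any $J^k$. No result of \cite{B} is used below.
\end{remark}

Theorems A and B are proved in Sections 2 and 3. Section 4 gives explicit metric lines with $k=\deg F$, including some for which $F$ has no symmetry. Theorem C is proved in Section 5.

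\section{A necessary and sufficient condition}
For a polynomial $G$ we write $W:=1-|G|^2$. Along any unit speed curve, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:2.1}
1-\la G(x),\dot y\ra\geq\sqrt{W(x)}\,|\dot x|\qquad\mbox{wherever } |G(x)|\leq1 .
\end{equation}
A homoclinic or heteroclinic geodesic passes $N(x)$ times through each interior point $x$ of $I$. Hence the second integral in \eqref{eq:1.3} equals
$$D(G):=\int_{-\infty}^{\infty}\bigl(1-\la G(x),\dot y\ra\bigr)\,dt .$$

The first lemma is known (see \cite{BM,BLP}), and we recall its short proof.

\begin{lemma}\label{lem:per}
An $x$-periodic geodesic is not a metric line in any $J^k$.
\end{lemma}
\begin{proof}
Let $T$ be the period of $x$. We may assume that $\dot x(0)\neq0$. On $[0,T]$ replace $x(t)$ by $x(T-t)$, and keep the equation $\dot y=F(x)$. This changes neither the length nor the integrals \eqref{eq:1.1}, but it creates a corner at $t=T$. Minimizers are smooth, so $\gamma|_{[0,T+1]}$ is not minimal.
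\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $\gamma|_{[-T,T]}$ is minimal in $J^k$. Let $K$ be a compact interval containing $x(\pm T)$ in its interior. Put $N_T:=1$ between $x(-T)$ and $x(T)$, and $N_T:=2$ elsewhere. Then there is $G_T\in\cP_k$ with $|G_T|\leq1$ on $K$ and
\begin{equation}\label{eq:2.2}
\int_{-T}^T\bigl(1-\la G_T(x),\dot y\ra\bigr)\,dt\leq\int_KN_T\sqrt{1-|G_T|^2}\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Choose a piecewise linear path $X:[0,\ell]\to K$ from $x(-T)$ to $x(T)$, with $|X'|=1$, which covers almost every point of $K$ exactly $N_T$ times. For $u\in L^\infty([0,\ell],\R^n)$ define $\mu_u\in\cP_k^*$ by $\mu_u(G):=\int_0^\ell\la G(X),u\ra\,ds$. The linear map $u\mapsto\mu_u$ is onto, because $G(X)\equiv0$ implies $G=0$. Hence
$$\Lambda(\mu):=\inf\Bigl\{\int_0^\ell\sqrt{1+|u|^2}\,ds\ ;\ \mu_u=\mu\Bigr\}$$
is a finite convex function on $\cP_k^*$.

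Let $\mu_T$ be the functional \eqref{eq:1.1} of $\gamma|_{[-T,T]}$. If $\mu_u=\mu_T$, the curve with velocity $(X',u)$ joins the endpoints of this arc in $J^k$. Therefore $\Lambda(\mu_T)\geq2T$. Let $G_T\in\cP_k$ be a subgradient of $\Lambda$ at $\mu_T$. Then
$$2T-\mu_T(G_T)\leq\inf_\mu\bigl(\Lambda(\mu)-\mu(G_T)\bigr)=\inf_u\int_0^\ell\Bigl(\sqrt{1+|u|^2}-\la G_T(X),u\ra\Bigr)ds .$$
The last infimum is $-\infty$ unless $|G_T|\leq1$ on $K$. In that case it equals $\int_0^\ell\sqrt{1-|G_T(X)|^2}\,ds$, which gives \eqref{eq:2.2}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\gamma$ be a metric line. By Lemma \ref{lem:per} it is homoclinic or heteroclinic. Let $K$ be admissible, and choose $T_0$ such that $x(t)$ lies in the interior of $K$ for $|t|\geq T_0$. The polynomials $G_T$ of Lemma \ref{lem:dual} lie in a compact subset of $\cP_k$, so they converge to some $G$ along a sequence $T\to\infty$. The right side of \eqref{eq:2.2} tends to $\int_KN\sqrt W dx$. The integrand on the left converges uniformly for $|t|\leq T_0$ and is nonnegative for $|t|\geq T_0$. By Fatou's lemma, $G$ is a certificate for $K$.

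Conversely, suppose that every admissible interval has a certificate in $\cP_k$, but that some subarc of $\gamma$ is not minimal. Replace it by an arc with the same endpoints in $J^k$ which is shorter by $\eta>0$. Let $(\tilde x,\tilde y)$ be the resulting complete unit speed curve, and let $[\alpha,\beta]$ be the closure of $\tilde x(\R)$. Take a certificate $G$ for the admissible interval $K:=[\alpha-\eta/8,\beta+\eta/8]$. Then $D(G)$ is finite. Since $\tilde x$ runs from $x_-$ to $x_+$, it covers almost every point of $[\alpha,\beta]$ at least $N$ times. By \eqref{eq:1.1} and \eqref{eq:2.1},
\begin{align*}
D(G)-\eta&=\int_{-\infty}^\infty\bigl(1-\la G(\tilde x),\dot{\tilde y}\ra\bigr)dt\geq\int_\alpha^\beta N\sqrt W\,dx\\
&\geq\int_KN\sqrt W\,dx-\frac\eta2\geq D(G)-\frac\eta2 .
\end{align*}
This is impossible.
\end{proof}

\section{Proof of Theorem B}
An $x$-periodic geodesic does not satisfy (B.1), and it is not a metric line. We may therefore assume that $\gamma$ is homoclinic or heteroclinic. Dilations of $\R\times\R^n$ and isometries of the $x$-axis preserve metric lines, so we normalize $I=[0,1]$ with $0$ a limit point.

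The property (B.1) says that $|F-e|^2/\sqrt V$ is integrable on $I$. Since $1/\sqrt V$ is not integrable at a limit point, this forces $e=F(x_-)=F(x_+)$, and so $|e|=1$. For $n=1$ the converse holds, because then $|F-F(x_\pm)|\leq V$ in $I$ near $x_\pm$. This proves the last sentence of Theorem B.

We write $\|\cdot\|$ for the maximum of the absolute values of the coefficients of a polynomial, and $C$ for positive constants which may change from line to line. At points of $I$ where $|G|\leq1$ we have
\begin{equation}\label{eq:3.1}
\frac{1-\la F,G\ra}{\sqrt V}-\sqrt W=\frac{|G-F|^2+(\sqrt W-\sqrt V)^2}{2\sqrt V}.
\end{equation}

\begin{lemma}\label{lem:B1}
A metric line in $J^k$ satisfies {\rm(B.1)}.
\end{lemma}
\begin{proof}
For $R>1$, let $G_R\in\cP_k$ be a certificate for $[-R,R]$. By \eqref{eq:3.1}, $G_R-F$ belongs to the linear subspace $\{H\in\cP_k\,;\,\int_I|H|^2V^{-1/2}dx<\infty\}$, which is closed. Markov's inequality gives $|G_R'|\leq k^2/R$ on $[-R,R]$. Hence $G_R$ converges to a constant $e$ along a sequence $R\to\infty$, and $e-F$ lies in the same subspace.
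\end{proof}

\begin{lemma}\label{lem:B2}
A metric line in $J^k$ satisfies {\rm(B.2)}.
\end{lemma}
\begin{proof}
Suppose that $0$ is a zero of $V$ of order three. For small $\epsilon>0$, let $G\in\cP_k$ be a certificate for $[-\epsilon,1+\epsilon^3]$, and put $d:=\|G-F\|$. By \eqref{eq:3.1} and $V\leq1$,
\begin{equation}\label{eq:3.2}
\frac{d^2}{C}\leq\int_I\frac{|G-F|^2}{2\sqrt V}\,dx\leq2\int_{-\epsilon}^0\sqrt W\,dx+2\epsilon^3 .
\end{equation}
In particular $G(0)=F(0)$, so $W(0)=0$. Since $W\geq0$ near $0$, also $W'(0)=0$. The coefficients of $W-V=\la F-G,F+G\ra$ are $O(d)$, and hence $|W-V|\leq Cdx^2$ on $[-\epsilon,0]$.

On this interval $V\leq-|x|^3/C$. Thus $W(-\epsilon)\geq0$ gives $\epsilon\leq Cd$, and $W\leq Cdx^2$ on $[-\epsilon,0]$. Now \eqref{eq:3.2} yields $d^2\leq C(\sqrt d\,\epsilon^2+\epsilon^3)\leq C\sqrt d\,\epsilon^2$. Therefore $\epsilon^{3/2}\leq Cd^{3/2}\leq C\epsilon^2$, which is false for small $\epsilon$.
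\end{proof}

For the rest of this section we assume (B.1) and (B.2). We fix an even integer $M$ which is at least twice the order of the zero of $V$ at each endpoint of $I$. The converse rests on two propositions.

\begin{proposition}\label{prop:near}
There are $\delta>0$ and $k_1$ such that every admissible interval $[\alpha,\beta]$ with $\max(|\alpha|,|\beta-1|)<\delta$ has a certificate in $\cP_{k_1}$.
\end{proposition}

\begin{proposition}\label{prop:far}
For each $\delta>0$ there is $k_2$ such that every admissible interval $[\alpha,\beta]$ with $\max(|\alpha|,|\beta-1|)\geq\delta$ has a certificate in $\cP_{k_2}$.
\end{proposition}

Proposition \ref{prop:near} needs four lemmas. Lemmas \ref{lem:model}, \ref{lem:family} and \ref{lem:end} treat a limit point, and Lemma \ref{lem:period} treats a turning point.

We begin with a model for a zero of odd order $m\geq5$. For a real polynomial $P$ such that $w(z):=z^m+P(z)$ is nonnegative on $[-1,\infty)$, put
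$$f(z):=\frac{(\sqrt w-z^{m/2})^2}{z^{m/2}}=\frac{P^2}{(\sqrt w+z^{m/2})^2z^{m/2}}\qquad(z>0)$$
and
$$\Theta(P):=2\int_{-1}^0\sqrt w\,dz-\int_0^\infty f\,dz .$$
Note that
\begin{equation}\label{eq:3.3}
f\leq|P|z^{-m/2}\quad\mbox{and}\quad f\leq P^2z^{-3m/2}.
\end{equation}
We call $P$ a {\it model} if its order $j$ at $0$ is even, if $w/z^j$ is positive on $(-1,\infty)$ and has a simple zero at $-1$, and if
\begin{equation}\label{eq:3.4}
m/2-1<j\leq\deg P<3m/4-1/2 .
\end{equation}
By \eqref{eq:3.3}, the inequalities \eqref{eq:3.4} make $f$ integrable.

\begin{lemma}\label{lem:model}
For each odd $m\geq5$ with $m\neq7$, there is a model $P$ with $\Theta(P)>0$.
\end{lemma}
\begin{proof}
Let $m=5$. First take $P=z^2(1-3z)/4$. Then $w=s^2$ with $s:=z(z-\frac12)\sqrt{z+1}$, and $f=2z^{5/2}+Pz^{-5/2}-2|s|$. Let $S$ be the primitive of $s$ vanishing at $-1$, and $S_0$ the primitive of $2z^{5/2}+Pz^{-5/2}$ vanishing at $0$. The function $S$ is a polynomial times $(z+1)^{3/2}$. So the expansion of $S_0-2S$ at infinity contains only odd powers of $\sqrt z$. This function has a finite limit because $f$ is integrable, and the limit must be $0$. Since $2S(0)=2\int_{-1}^0\sqrt w\,dz$, we get
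$$\Theta(P)=2\int_0^\infty(|s|-s)\,dz>0 .$$
For small $\eta>0$ the polynomial $P+\eta z^2(1+z)$ is a model. Its value of $\Theta$ is still positive, by \eqref{eq:3.3} and dominated convergence.

Let $m=9$, and take the model $P=z^4(1-z)^2/4$. Since $(1+u)^2/4\geq u$,
$$2\int_{-1}^0\sqrt w\,dz\geq2\int_0^1u^2\sqrt{u-u^5}\,du\geq2\int_0^1u^3\sqrt{1-u^4}\,du=\frac13 .$$
Since $P\geq0$,
$$\int_0^\infty f\,dz\leq\int_0^1Pz^{-9/2}dz+\frac14\int_1^\infty P^2z^{-27/2}dz\leq\frac4{15}+\frac1{32}<\frac13 .$$

Let $m\geq11$. Write $m=2r+t$ with $t\geq5$ odd and $t-3\leq r\leq t-1$. The numbers $\rho:=r-t/2$ and $\sigma:=3t/2-r$ lie in $\frac12+\mathbb Z$ and satisfy
$$\rho\geq\tfrac12,\quad\sigma\geq\tfrac72,\quad\rho+\sigma\geq5,\quad r+1\leq2\rho+4,\quad r+1\leq2\sigma-2 .$$
Then $P=z^{2r}(1-z)/2$ is a model. From $(1+u)/2-u^t\geq(1-u^{r+1})/2$ on $[0,1]$ we obtain
$$(r+1)\cdot2\int_{-1}^0\sqrt w\,dz\geq\frac{2\sqrt2}{3}.$$
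On $(0,1]$ we have $f\leq z^\rho(1-z)/2$. On $[1,\infty)$ we have $w\geq\frac9{10}z^m$, because $z^t\geq5(z-1)$, and so $f\leq z^{-\sigma}(z-1)^2/15$. Hence
\begin{align*}
(r+1)\int_0^\infty f\,dz&\leq\frac{r+1}{2(\rho+1)(\rho+2)}+\frac{2(r+1)}{15(\sigma-1)(\sigma-2)(\sigma-3)}\\
&\leq\frac1{\rho+1}+\frac4{15(\sigma-2)(\sigma-3)} .
\end{align*}
If $\rho=\frac12$, then $\sigma\geq\frac92$ and this is at most $\frac23+\frac{16}{225}$. Otherwise it is at most $\frac25+\frac{16}{45}$. Both numbers are less than $2\sqrt2/3$.
\end{proof}

For $m=7$ the only model is $z^4$, and we will see that $\Theta(z^4)=0$. To cover this case we let $P$ depend on a scale $\epsilon$. We write $w_\epsilon$ and $f_\epsilon$ for the functions associated with $P_\epsilon$.

\begin{lemma}\label{lem:family}
Let $m\geq5$ be odd. There is a model $P$, of order $j$ at $0$, and for small $\epsilon>0$ there are numbers $\tau_\epsilon>0$ and polynomials $P_\epsilon$, with the following properties. Each $P_\epsilon$ has degree less than $m$, is divisible by $z^j$ and satisfies $P_\epsilon(-1)=1$. Moreover,
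\begin{equation}\label{eq:3.5}
2\int_{-1}^0\sqrt{w_\epsilon}\,dz-\int_0^{1/(2\epsilon)}f_\epsilon\,dz\geq\tau_\epsilon,
\end{equation}
and as $\epsilon\to0$ we have $P_\epsilon\to P$ and
\begin{equation}\label{eq:3.6}
\epsilon+\epsilon\int_0^{1/(2\epsilon)}(1+z)f_\epsilon\,dz+\epsilon^{-m/2-1}\|\epsilon^mP_\epsilon(\cdot/\epsilon)\|^2=o(\tau_\epsilon).
\end{equation}
\end{lemma}
\begin{proof}
If $m\neq7$, take $P_\epsilon=P$ from Lemma \ref{lem:model} and $\tau_\epsilon=\Theta(P)$. Then \eqref{eq:3.5} is clear, and \eqref{eq:3.6} follows from dominated convergence and \eqref{eq:3.4}.

Let $m=7$. For $0\leq\eta\leq\frac12$ consider the polynomial $z^4-\eta z^4(1+z)$, for which $w=z^4(1+z)(z^2-z+1-\eta)$. Denote the corresponding left side of \eqref{eq:3.5} by $\Phi(\eta)$. For $\eta=0$, the function $f$ has the primitive
$$\tfrac49z^{9/2}+\tfrac23z^{3/2}-\tfrac49(1+z^3)^{3/2},$$
which tends to $0$ at infinity. Thus $\int_0^\infty f\,dz=\frac49=2\int_{-1}^0\sqrt w\,dz$, and $\Phi(0)\geq0$. Next,
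\begin{align*}
\Phi'(0)&=\int_0^{1/(2\epsilon)}\sqrt z\,(1+z)\Bigl(1-\frac1{\sqrt{1+z^{-3}}}\Bigr)dz-\int_0^1\frac{u^2(1-u)}{\sqrt{1-u^3}}\,du\\
&\geq\frac{16}{15}\Bigl(1-\frac1{\sqrt2}\Bigr)-\frac{16}{105}>\frac17 .
\end{align*}
Here we kept only $z\leq1$ in the first integral and used $1-u^3\geq1-u$ in the second. Finally, uniformly in $\eta$,
$$\Phi''(\eta)=-\frac12\int_{-1}^{1/(2\epsilon)}z^8(1+z)^2w^{-3/2}dz=O(\epsilon^{-1/2}).$$
Define $P_\epsilon$ by the choice $\eta=\epsilon^{3/4}$. Then $\Phi(\eta)\geq\eta/7-C\epsilon$, so \eqref{eq:3.5} holds with $\tau_\epsilon=\epsilon^{3/4}/8$. By \eqref{eq:3.3}, $f_\epsilon\leq C$ on $(0,1]$ and $f_\epsilon\leq C(z^{-5/2}+\eta^2z^{-1/2})$ on $[1,\infty)$. Also $\|\epsilon^7P_\epsilon(\cdot/\epsilon)\|=O(\epsilon^{11/4})$. Hence the left side of \eqref{eq:3.6} is $O(\epsilon)$.
\end{proof}

For $K=[\alpha,\beta]$ with $\beta>\frac12$, we split both integrals in \eqref{eq:1.3} at $x=\frac12$ and write $\Delta(G,K)=\Delta_-(G,\alpha)+\Delta_+(G,\beta)$. For a real polynomial $g$ we put $[g]:=\sup\{|g(x)|/x^M\,;\,0<|x|\leq\frac12\}$.

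\begin{lemma}\label{lem:end}
There is a constant $C_0$, and for all $\alpha<0$ close to $0$ there are numbers $\omega_\alpha\geq0$ and real polynomials $h_\alpha$ of bounded degree, divisible by $(1-x)^M$, with the following properties.
\begin{enumerate}
\item[\rm(i)] As $\alpha\to0$, we have $h_\alpha\to0$ and $\|h_\alpha\|^2\leq o(1)\,\omega_\alpha$.
\item[\rm(ii)] For every real polynomial $g$ with $[g]\leq1/C_0$, the polynomial $G=(1-h_\alpha)(1-g)F$ satisfies $|G|\leq1$ on $[\alpha,\frac12]$ and $\Delta_-(G,\alpha)\geq\omega_\alpha-C_0[g]^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All estimates below are uniform in $g$, provided that $[g]$ is small. Write $V=v_0x^m(1+O(x))$ with $v_0>0$, and put $\widetilde V:=1-(1-g)^2|F|^2$. Then $|\widetilde V-V|\leq C[g]x^M$ for $|x|\leq\frac12$. Thus $\widetilde V=v_0x^m(1+O(x))$, and $V,\widetilde V\geq x^m/C$ on $[0,\frac12]$. If $|G|\leq1$ on $[\alpha,\frac12]$, then \eqref{eq:3.1} and $N\leq2$ give
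\begin{equation}\label{eq:3.7}
\Delta_-(G,\alpha)\geq2\int_\alpha^0\sqrt W\,dx-\int_0^{1/2}\frac{|G-F|^2+(\sqrt W-\sqrt V)^2}{\sqrt V}\,dx .
\end{equation}
If $m$ is even, take $h_\alpha=0$ and $\omega_\alpha=0$. Then $W=\widetilde V\geq0$ on $[\alpha,\frac12]$, and the last integral is at most $C[g]^2$.

Let $m$ be odd. By (B.2), $m\geq5$. With the notation of Lemma \ref{lem:family}, put
$$h(x):=\tfrac12v_0\,\epsilon^mP_\epsilon(x/\epsilon)(1-x)^M,\qquad G:=(1-h)(1-g)F .$$
Then $\|h\|=O(\epsilon)$ and $W=\widetilde V+(2h-h^2)(1-\widetilde V)$. For $x=\epsilon z$ with $-1\leq z\leq1/(2\epsilon)$, we can therefore write
$$V=v_0\epsilon^ma_0z^m,\quad\widetilde V=v_0\epsilon^maz^m,\quad W=v_0\epsilon^m\hat w,\quad\hat w:=az^m+bP_\epsilon .$$
Here the functions $a_0,a,b$ are $1+O(\epsilon(1+|z|))$, and $a_0,a\geq1/C$.

On $[-1,0]$ we have $w_\epsilon/z^j\geq(1+z)/C$ and $(\hat w-w_\epsilon)/z^j=O(\epsilon)$. So there is a constant $A>0$ such that $\hat w\geq0$ on $[-1+A\epsilon,0]$. On this interval $|\sqrt{\hat w}-\sqrt{w_\epsilon}|\leq C\epsilon/\sqrt{1+z}$. Given $\alpha$, we take $\epsilon$ to be the small solution of $\alpha=-\epsilon+A\epsilon^2$, and we put $h_\alpha:=h$. With $\kappa:=\sqrt{v_0}\,\epsilon^{m/2+1}$ we get
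\begin{equation}\label{eq:3.8}
2\int_\alpha^0\sqrt W\,dx\geq\kappa\Bigl(2\int_{-1}^0\sqrt{w_\epsilon}\,dz-C\epsilon\Bigr).
\end{equation}

For $z>0$ the ratios $z^m/w_\epsilon$ and $P_\epsilon/w_\epsilon$ are uniformly bounded, so $\hat w/w_\epsilon=1+O(\epsilon(1+z))$. This ratio is also at least $1/C$. Indeed, it tends to $1$ on bounded intervals, and for large $z$ the term $az^m$ dominates $bP_\epsilon$. Hence $W\geq0$ on $[0,\frac12]$, and the second expression for $f$ gives
\begin{equation}\label{eq:3.9}
\int_0^{1/2}\frac{(\sqrt W-\sqrt{\widetilde V})^2}{\sqrt V}\,dx\leq\kappa\int_0^{1/(2\epsilon)}\bigl(1+C\epsilon(1+z)\bigr)f_\epsilon\,dz .
\end{equation}

Finally, on $(0,\frac12]$ we have
\begin{gather*}
|\sqrt W-\sqrt{\widetilde V}|\leq C\|h\|x^{-m/2},\qquad|\sqrt{\widetilde V}-\sqrt V|\leq C[g]x^{M-m/2},\\
|G-F|\leq C\bigl(\|h\|x^j+[g]x^M\bigr).
\end{gather*}
Since $M\geq2m$ and $2j>m/2-1$, the last integral in \eqref{eq:3.7} exceeds the left side of \eqref{eq:3.9} by at most $C(\|h\|^2+[g]^2)$. By \eqref{eq:3.6}, $\|h\|^2=o(\kappa\tau_\epsilon)$. Combining \eqref{eq:3.5}--\eqref{eq:3.9}, we obtain (i) and (ii) with $\omega_\alpha:=\kappa\tau_\epsilon/2$.
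\end{proof}

Suppose now that $\gamma$ is homoclinic. Then $V=(1-x)v$ with $v>0$ on $[\frac12,1]$. Let $h$ be a small real polynomial of bounded degree. The function $W_h:=1-(1-h)^2|F|^2$ has a simple zero $\beta(h)$ near $1$ and is positive on $[\frac12,\beta(h))$. Put
$$E(h):=\Delta_+\bigl((1-h)F,\beta(h)\bigr).$$
The functions $\beta$ and $E$ are smooth. For $E$, this is seen by factoring $\beta(h)-x$ out of $W_h$ and mapping $[\frac12,\beta(h)]$ affinely onto a fixed interval.

For a real polynomial $p$ we define the {\it half period function}
$$\psi_p(\nu):=2\int_{1/2}^{\beta(\nu p)}\frac{(1-\nu p)\,p\,|F|^2}{\sqrt{W_{\nu p}}}\,dx .$$
It is the increment of $\int p\la F,dy\ra$ along the geodesic with polynomial $(1-\nu p)F$, from $x=\frac12$ to the turning point and back. Differentiating \eqref{eq:1.3}, we get
\begin{equation}\label{eq:3.10}
\frac{d}{d\nu}E(\nu p)=\psi_p(\nu)-\psi_p(0).
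\end{equation}
Since $E(0)=0$, it follows that $E(h)=Q(h)+O(\|h\|^3)$, where $Q$ is the quadratic form with $Q(p)=\psi_p'(0)/2$.

\begin{lemma}\label{lem:period}
If $p=x^L$, then $\psi_p'(0)\to\infty$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Write the integrand of $\psi_p$ as $B(x,\nu)/\sqrt{\beta(\nu p)-x}$ with $B$ smooth. The derivative of $\beta(\nu p)$ at $\nu=0$ is $\beta_1:=2/v(1)$. Substituting $u=\beta(\nu p)-x$ before differentiating, we get
$$\psi_p'(0)=2\sqrt2\,\beta_1B(\tfrac12,0)+2\int_{1/2}^1\frac{(B_\nu+\beta_1B_x)(x,0)}{\sqrt{1-x}}\,dx .$$
For $x<1$, the $\nu$-derivative at $0$ of the integrand of $\psi_p$ is $-p^2|F|^2V^{-3/2}$. With $\phi:=|F|^2v^{-3/2}$, this says that $\beta_1B=2\phi p^2+2(1-x)B_\nu$ at $\nu=0$. We insert this identity above. The terms containing $B_\nu$ cancel after an integration by parts, and there remains
$$\psi_p'(0)=4\sqrt2\,(\phi p^2)(\tfrac12)+4\int_{1/2}^1\frac{(\phi p^2)'}{\sqrt{1-x}}\,dx\geq8L\int_{1/2}^1\frac{\phi\,x^{2L-1}}{\sqrt{1-x}}\,dx-C,$$
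where $C$ is independent of $L$. Since $\phi\geq0$ and $\phi(1)>0$, the interval $[1-1/L,1]$ alone contributes at least $\sqrt L/C$ to the right side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:near}]
Suppose that $\gamma$ is heteroclinic. Apply Lemma \ref{lem:end} at $0$, and also at $1$ by means of the reflection $x\mapsto1-x$. The second application gives numbers $\omega^*_\beta$ and polynomials $h^*_\beta$ of bounded degree divisible by $x^M$. Thus $[h^*_\beta]\leq C\|h^*_\beta\|$, and likewise for $h_\alpha$ at the other end. The polynomial $G:=(1-h_\alpha)(1-h^*_\beta)F$ satisfies $|G|\leq1$ on $[\alpha,\beta]$ and
$$\Delta(G,[\alpha,\beta])\geq\omega_\alpha+\omega^*_\beta-C\bigl(\|h_\alpha\|^2+\|h^*_\beta\|^2\bigr).$$
By Lemma \ref{lem:end} (i), this is nonnegative if $\delta$ is small.

Suppose that $\gamma$ is homoclinic. By Lemma \ref{lem:period}, we can fix $p=x^L$ with $L\geq M$ and $Q(p)\geq2C_0$. Note that $[p]\leq1$. Define $h$ by $1-h=(1-h_\alpha)(1-\nu p)$. Then $\beta(h)=1$ for $\nu=0$, since $h_\alpha(1)=0$, and $\partial\beta(h)/\partial\nu$ is close to $\beta_1>0$ for small $\alpha$ and $\nu$. Hence, for each $\beta$ near $1$, there is $\nu=O(|\beta-1|)$ with $\beta(h)=\beta$. Since $h=\nu p+O(\|h_\alpha\|)$, we have
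$$E(h)\geq\tfrac12Q(p)\nu^2-C\|h_\alpha\|^2$$
for small $\alpha$ and $\nu$. By Lemma \ref{lem:end} with $g=\nu p$, the polynomial $G:=(1-h)F$ satisfies $|G|\leq1$ on $[\alpha,\beta]$ and
$$\Delta(G,[\alpha,\beta])\geq\omega_\alpha-C\|h_\alpha\|^2+\bigl(\tfrac12Q(p)-C_0\bigr)\nu^2\geq0$$
if $\delta$ is small. In both cases the degree of $G$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Put $Z:=(x-x_-)^M(x-x_+)^M$. Then $Z/\sqrt V$ is integrable on $I$. By (B.1), so is
\begin{equation}\label{eq:3.11}
\frac{1-\la F,e\ra}{\sqrt V}=\frac{|F-e|^2+V}{2\sqrt V}.
\end{equation}

First let $K$ be long, so that $Z_K:=\max_KZ\geq1$. For $G:=(1-Z/Z_K)e$, the number $D(G)$ is bounded independently of $K$. On the other hand,
$$\int_K\sqrt W\,dx\geq\int_K\frac Z{Z_K}\,dx\geq\frac{|K|}C .$$
Here $C$ depends only on $\deg Z$, by the equivalence of norms on polynomials of that degree. So $G$ is a certificate as soon as $|K|$ exceeds some number $R$.

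The remaining intervals lie in the compact family of all $K_0=[\alpha,\beta]$ with $x_\pm\in K_0$, $|K_0|\leq R$ and $\max(|\alpha|,|\beta-1|)\geq\delta$. It suffices to find, for each such $K_0$, a polynomial $G$ with $|G|\leq1$ near $K_0$ and $\Delta(G,K_0)>0$. Indeed, this $G$ then serves all intervals close to $K_0$, so finitely many polynomials serve the whole family.

We use \eqref{eq:1.3} also for piecewise continuous $G$. Let $G_0:=F$ on $I$ and $G_0:=0$ elsewhere. If $I\subset K_0$, then $\Delta(G_0,K_0)=2|K_0\setminus I|>0$. Otherwise $\gamma$ is homoclinic and $\beta<1$. In that case we multiply $G_0$ on $[(1+\beta)/2,1]$ by a constant so large that again $\Delta(G_0,K_0)>0$. In both cases $|G_0|\leq1$ near $K_0$.

Now replace $G_0$ by $e$ on small neighborhoods of $x_\pm$. Then remove the finitely many jumps by linear interpolation on very short intervals. By \eqref{eq:3.11}, these steps change $\Delta$ arbitrarily little. We obtain a continuous map $G_1$, equal to $e$ near $x_\pm$, with $|G_1|\leq1$ on $K_0$ and $\Delta(G_1,K_0)>0$.

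For small $\eta>0$, write $(1-\eta Z)G_1=e+ZH$. Then $H$ is continuous, it equals $-\eta e$ near $x_\pm$, and
$$2\la e,H\ra+Z|H|^2<0\ \mbox{ on }K_0,\qquad\Delta(e+ZH,K_0)>0 .$$
Both inequalities persist when $H$ is replaced by a polynomial which is uniformly close to it on $K_0\cup I$. Since $|e+ZH|^2=1+Z(2\la e,H\ra+Z|H|^2)$, the resulting polynomial $G=e+ZH$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
The properties (B.1) and (B.2) are necessary by Lemmas \ref{lem:per}, \ref{lem:B1} and \ref{lem:B2}. If they hold, then by Propositions \ref{prop:near} and \ref{prop:far} and Theorem A, $\gamma$ is a metric line in $J^k$ for every $k\geq\max(k_1,k_2,\deg F)$.
\end{proof}

\section{Examples}
In this section $n=1$. Let $U$ be a polynomial with $U(0)=0$ and $xU'(x)>0$ for $x\neq0$, and put $\xi:=(U|_{[0,\infty)})^{-1}$. The polynomial $F=1-U$ has a homoclinic geodesic $\gamma$ with $I=[0,\xi(2)]$. For $\nu>0$ put
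$$S(\nu):=2\int_0^{\xi(2/\nu)}\sqrt{1-(1-\nu U)^2}\,dx .$$
Its derivative is the half period function
$$\psi(\nu):=2\int_0^{\xi(2/\nu)}\frac{U(1-\nu U)}{\sqrt{1-(1-\nu U)^2}}\,dx .$$
Periods of such pencils of polynomials were also studied in \cite{BM,B}. The two hypotheses below are the counterparts of (M.3) and (M.4) in \cite[Theorem A]{TASY}.

\begin{proposition}\label{prop:half}
Suppose that $\psi$ is increasing on $(0,\infty)$ and that $1+(\xi\circ U)'(x)\geq0$ for all $x<0$. Then $\gamma$ is a metric line in $J^k$ for every $k\geq\deg U$.
\end{proposition}
\begin{proof}
Let $K=[\alpha,\beta]$ be admissible. Put $\nu:=2/\max_KU$ and $G:=1-\nu U$, so that $|G|\leq1$ on $K$. If the maximum is attained at $\beta$, then $2\int_0^\beta\sqrt W dx=S(\nu)$. If it is attained at $\alpha$, then $\xi\circ U$ maps $[\alpha,0]$ onto $[0,\xi(2/\nu)]$. This map preserves $W$ and has derivative in $[-1,0)$ for $x<0$, so $2\int_\alpha^0\sqrt W dx\geq S(\nu)$. On the other hand, $1-FG=V+(\nu-1)UF$ gives $D(G)=S(1)+(\nu-1)\psi(1)$. Hence
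$$\Delta(G,K)\geq\int_1^\nu\bigl(\psi(s)-\psi(1)\bigr)ds\geq0,$$
and Theorem A applies.
\end{proof}

The first hypothesis follows from a pointwise inequality. Put $u:=U/U'$. The substitution $s=\nu U(x)$ gives
$$S(\nu)=2\int_0^2\frac{\sqrt{s(2-s)}}s\,u\bigl(\xi(s/\nu)\bigr)\,ds .$$
The second $\nu$-derivative of $u(\xi(s/\nu))$ is $u\,(u'+u'^2+uu'')/\nu^2$, evaluated at $\xi(s/\nu)$. So $S$ is convex, and $\psi$ is increasing, if
\begin{equation}\label{eq:4.1}
u'+u'^2+uu''>0\quad\mbox{on }(0,\infty).
\end{equation}
For $U=bx^{2j}$ we have $u=x/(2j)$, and we recover the homoclinic metric lines of \cite{AS,B}.

\begin{proposition}
For all $b>0$ and all sufficiently small $\lambda\geq0$, the polynomial $U=b(x^2+\lambda x^3+x^4)$ gives a homoclinic metric line in $J^4$.
\end{proposition}
\begin{proof}
Neither $u$ nor $\xi\circ U$ depends on $b$, so we check the hypotheses with $b=1$. For $\lambda=0$ and $s:=2x^2$ we have $0<u\leq x/2$ for $x>0$, and
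$$u'=\frac14+\frac{1-s}{4(1+s)^2}\geq\frac7{32},\qquad uu''=u\,\frac{x(s-3)}{(1+s)^3}\geq-\frac{3s}{4(1+s)^3}\geq-\frac19 .$$
The left side of \eqref{eq:4.1} is continuous in $(\lambda,x)$ for small $\lambda$ and $x\in[0,\infty]$. Hence \eqref{eq:4.1} holds for small $\lambda$.

For $c>0$, let $\sigma(c)$ be the sum of the two real roots of $U-c$. The second hypothesis says that $\sigma$ is nonincreasing, which is clear for $\lambda=0$. Let $0<\lambda\leq1$, and write
$$U-c=(x^2-\sigma x+p_1)\bigl(x^2+(\lambda+\sigma)x+p_2\bigr),\qquad q:=-\sigma(\lambda+\sigma).$$
Then $p_1+p_2=1-q$, $(\lambda+\sigma)p_1=\sigma p_2$ and $p_1p_2=-c$. Eliminating $p_1$ and $p_2$, we get $c(\lambda+2\sigma)^2=q(1-q)^2$. This excludes $\sigma=-\lambda/2$, so $\sigma$ determines $c$, and the continuous function $\sigma(c)$ is strictly monotone. It tends to $0$ as $c\to0$. It is negative, because $U(x)>U(-x)$ for $x>0$. Hence it is decreasing, and Proposition \ref{prop:half} applies.
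\end{proof}

\section{Counterexamples to the two conjectures}
The solutions of \eqref{eq:1.2} depend continuously on $F$ and on the initial data, and the distance of $J^k$ is continuous. Hence, for fixed $k$, every geodesic arc close to a nonminimal one is nonminimal.

\begin{proof}[Proof of Theorem C]
Put $F_a:=1-ax^2-(2-a)x^3$ for $0\leq a<2$. It decreases from $1$ to $-1$ on $[0,1]$, with $F_a'(0)=0$ and $F_a'(1)\neq0$, so the geodesic is homoclinic. For $a=0$, the function $V=4x^3(1-x^3)$ violates (B.2). By Theorem B, this geodesic has a nonminimal subarc in $J^k$. The same is then true for all small $a$, which proves (C.1).

For $0<b\leq32$, consider the geodesic with $F=1-bx^2(1-x)^2$, $x(0)=\frac14$ and $\dot x(0)>0$. If $b<32$, it is of direct type with $I=[0,1]$. If $b=32$, it is heteroclinic with $I=[0,\frac12]$, $F(0)=1$ and $F(\frac12)=-1$, so it violates (B.1). It therefore has a nonminimal subarc in $J^k$, and so do the geodesics with $b$ close to $32$. This proves (C.2).

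Fix $k\geq3$ and $a\in(0,a_k)$. The geodesic in (C.1) has a nonminimal subarc of some length $T$. Since $a>0$, we can choose $\delta\in(0,1)$ with $|F_a|\leq1$ on $[-\delta,1]$. For $\lambda<1$ close to $1$, let $\gamma_\lambda$ be a geodesic with polynomial $\lambda F_a$ whose Hill interval contains $[-\delta,1]$. It is $x$-periodic, because $\pm1/\lambda$ are not critical values of $F_a$. It has a nonminimal subarc of length $T$, so its cut time is at most $T$ at some point.

Now consider a subarc of $\gamma_\lambda$ of length $T+1$ which starts at $x=0$. As $\lambda\to1$, it converges, up to a translation in $y$, to a straight segment of length $T+1$ on the line $x=0$. So for $\lambda$ close to $1$, every plane curve of length at most $T+1$ joining its endpoints stays in the strip $|x|<\delta$. In this strip $|\lambda F_a|<1$, and hence $x$ is monotone along the subarc.

Put $G:=\lambda F_a$. By \eqref{eq:2.1}, any curve in the strip with the same endpoints in $J^k$ has length at least
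$$\int G(x)\,dy+\Bigl|\int\sqrt{W(x)}\,dx\Bigr| .$$
This number depends only on the endpoints in $J^k$, and it equals $T+1$ on our subarc. Thus the subarc is minimal, and the cut time at its initial point is at least $T+1$. This proves (C.3).
\end{proof}

\end{document}
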